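\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ld}{\underline{d}}

\title{Partial mixing at nearly minimal word complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the statement, due to Creutz, that for every $\epsilon>0$ some partially mixing subshift has word complexity satisfying $\liminf p(q)/q<2+\epsilon$. Our examples are explicit, and their mixing comes from the Thue--Morse pattern and the Chinese remainder theorem. They achieve the optimal bound $\liminf p(q)/q<1+\epsilon$ and also have $\limsup p(q)/q<\infty$. We further show that a nontrivial lightly mixing rank-one subshift has $\liminf p(q)/q\ge3$. So, contrary to what was claimed, examples for the original statement cannot be rank-one subshifts.
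\end{abstract}

\section*{Introduction}

The \textbf{word complexity} $p(q)$ of a subshift counts the words of length $q$ that occur in it. Morse and Hedlund \cite{MH} showed that $p(q)\ge q+1$ for every infinite subshift, and Ferenczi \cite{Fer} began the study of how much larger $p$ must be when the subshift carries a measure with a given mixing property. For strong mixing, Creutz \cite{Cre22} proved that $p(q)/q\to\infty$ is necessary and that the divergence can be arbitrarily slow. For weak mixing, Creutz and Pavlov \cite{CP1,CP2} showed that the least possible value of $\limsup p(q)/q$ is $3/2$, and that $\liminf p(q)/q$ can equal $1$.

This paper concerns two properties lying between these. A transformation $T$ preserving a probability measure $\mu$ is \textbf{$\alpha$-partially mixing}, where $0<\alpha<1$, if
\[
\liminf_{t\to\infty}\mu(A\cap T^{-t}B)\ge\alpha\,\mu(A)\mu(B)
\]
for all measurable $A$ and $B$, and \textbf{partially mixing} if this holds for some such $\alpha$; see Friedman and Ornstein \cite{FO}. It is \textbf{lightly mixing} if the left side is positive whenever $\mu(A)\mu(B)>0$. The main theorem of Creutz's recent paper \cite[Theorem 1]{Cre26} states that for every $\epsilon>0$ there is a partially mixing subshift with $\liminf p(q)/q<2+\epsilon$. The argument there alternates staircase and Chacon-like stages, and develops a theory of meshes to carry the staircase mixing estimates across the Chacon-like stages.

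\subsection*{Main results}

We prove that theorem by an elementary count, and in a stronger form.

\begin{theorem}\label{main}
For every $\epsilon>0$ there is an infinite, minimal, uniquely ergodic subshift on two letters which is partially mixing and satisfies
\[
\liminf_{q\to\infty}\frac{p(q)}{q}<1+\epsilon
\qquad\text{and}\qquad
\limsup_{q\to\infty}\frac{p(q)}{q}<\infty.
\]
\end{theorem}

By the Morse--Hedlund bound, the constant $1$ cannot be lowered. Theorem \ref{main} also disproves Conjectures 4, 5 and 7 of \cite{Cre26}, which predict that partial or light mixing forces $\liminf p(q)/q\ge2$ and $\limsup p(q)/q=\infty$.

Although \cite[Theorem 1]{Cre26} does not mention rank, the abstract of that paper says that the examples are rank-one subshifts. Ours are not, and that additional assertion is in fact false for $\epsilon\le1$.

\begin{theorem}\label{rankone}
A rank-one subshift carrying a nonatomic lightly mixing measure satisfies $\liminf p(q)/q\ge3$.
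\end{theorem}

This strengthens the lower bounds in \cite[Theorems 2 and 3]{Cre26}. It also shows that the examples of that paper cannot have all the properties claimed for them; Remark \ref{gap} locates an error in their complexity count. We use no result of \cite{Cre26}, and the proof of Theorem \ref{main} is independent of Theorem \ref{rankone}.

\subsection*{Further directions}

We do not know whether an infinite partially mixing subshift can have $\liminf p(q)/q=1$, nor whether the constant $3$ in Theorem \ref{rankone} is sharp.

\subsection*{Mismatches and coprime periods}

At each stage our sequences are concatenations of two words $u_n$ and $v_n$, with the copies of $v_n$ far apart. This keeps the complexity low. The copies of $v_n$ are placed in a Thue--Morse pattern, so any shift by an amount between $|v_n|$ and $|v_{n+1}|$ brings $u_n$ opposite $v_n$ on a definite proportion of the line. Now $v_n$ is periodic, most of $u_n$ follows a periodic pattern, and the two periods are coprime. So wherever the two words face each other, the Chinese remainder theorem supplies independence. The offset between them plays no role, which is why a single estimate covers all times.

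The plan of combining a source of independence with a source of nonrigidity is that of \cite{Cre26}. Separating copies of one word by long runs of another is the usual way to obtain low complexity, as in Sturmian sequences and \cite{CP1}. The nonrigidity of the Thue--Morse sequence is visible in Mahler's computation of its correlations \cite{Mah}. Pairs of towers of coprime heights go back to the approximation method of Katok and Stepin \cite{KS}, and two-word recursions with prime lengths were recently used for a topological purpose in \cite{TM}.

\subsection*{Organization of the paper}

Section 1 fixes notation, Section 2 gives the construction and Section 3 bounds its complexity. Section 4 proves partial mixing and completes Theorem \ref{main}. Section 5 proves Theorem \ref{rankone}.

\section{Definitions and preliminaries}

Let $T$ be the left shift on $\{0,1\}^{\Z}$. A \textbf{subshift} is a nonempty closed set $X$ with $TX=X$. Its \textbf{language} consists of the finite words occurring in its points, and $p(q)$ is the number of these of length $q$. A word $w$ has length $|w|$, and it \textbf{occurs at $i$} in $x$ if $x_{[i,i+|w|)}=w$. We write $[w]$ for the set of $x\in X$ in which $w$ occurs at $0$, and $|u|_w$ for the number of occurrences of $w$ inside a word $u$. Measures on $X$ are $T$-invariant Borel probability measures; at least one always exists.

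The \textbf{lower density} of $S\subseteq\Z$ is $\ld(S)=\liminf_N|S\cap[0,N)|/N$, and the \textbf{upper density} is the corresponding $\limsup$.

\begin{lemma}\label{fatou}
Let $\mu$ be a measure on $X$ and $C\subseteq X$ a Borel set. If $\{i:T^ix\in C\}$ has lower density at least $c$ for every $x\in X$, then $\mu(C)\ge c$. If it has upper density at most $c$ for every $x\in X$, then $\mu(C)\le c$.
\end{lemma}
\begin{proof}
The averages $\frac1N\sum_{i=0}^{N-1}\mathbf 1_C\circ T^i$ have integral $\mu(C)$, so the first claim is Fatou's lemma. The second is the first applied to $X\setminus C$.
\end{proof}

\section{Thue--Morse and periodic blocks}

Fix a power of two $K\ge4$.

\begin{definition}
Let $u_0=0$ and $v_0=1$. Given $u_n$ and $v_n$, write $h_n=|u_n|$, $g_n=|v_n|$ and $L_n=Kh_n+g_n$. Define words $a_{n,k}$ and $b_{n,k}$ of length $2^kL_n$ by
\[
a_{n,0}=v_nu_nu_n^{K-1},\qquad b_{n,0}=u_nv_nu_n^{K-1},\qquad
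a_{n,k+1}=a_{n,k}b_{n,k},\qquad b_{n,k+1}=b_{n,k}a_{n,k},
\]
and set
\[
u_{n+1}=a_{n,h_n+2}\,u_n,\qquad v_{n+1}=u_n^{K2^{h_n}}.
\]
\end{definition}

The final $u_n$ in $u_{n+1}$ is there only to make its length odd. The lengths satisfy
\begin{equation}\label{lengths}
h_{n+1}=2^{h_n+2}L_n+h_n,\qquad g_{n+1}=2^{h_n}Kh_n\le2^{h_n}L_n,
\end{equation}
and both increase to infinity.

\begin{lemma}\label{arith}
For every $n$ we have $g_n\le h_n$, $L_n\le7Kg_n$ and $\gcd(h_n,L_n)=1$. Moreover $\delta_n:=4h_nL_n/g_{n+1}\to0$.
\end{lemma}
\begin{proof}
By \eqref{lengths}, $g_n\le h_n$ for all $n$. Hence $h_{n+1}\le(4K+5)2^{h_n}h_n\le6g_{n+1}$. As $h_0=g_0$, this gives $L_n\le(6K+1)g_n\le7Kg_n$ for all $n$. Also $\delta_n=4L_n/(K2^{h_n})\le8h_n2^{-h_n}\to0$.

Suppose $h_n$ is odd and coprime to $g_n$, as is the case for $n=0$. Then $h_n$ is coprime to $L_n$, so $h_{n+1}$ is odd and coprime to $h_n$. Since $g_{n+1}$ is a power of two times $h_n$, it is coprime to $h_{n+1}$, and the induction continues.
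\end{proof}

\begin{definition}
An \textbf{$n$-parsing} of $x\in\{0,1\}^{\Z}$ is a decomposition of $x$ into blocks $u_n$ and $v_n$ in which every block $v_n$ is followed by at least $K-1$ blocks $u_n$. Let $X_K$ be the set of sequences having an $n$-parsing for every $n$.
\end{definition}

Expanding the blocks of an $(n+1)$-parsing according to their definitions produces an $n$-parsing. The sets of sequences having an $n$-parsing are therefore nested. They are also nonempty, compact and shift-invariant, so $X_K$ is a subshift. We never need parsings to be unique.

\begin{lemma}\label{minimal}
$X_K$ is minimal and both letters occur in it.
\end{lemma}
\begin{proof}
A word of the language of length at most $g_n$ lies within two adjacent blocks of an $n$-parsing, so within $u_nu_n$, $u_nv_n$ or $v_nu_n$. All three occur in $u_{n+1}$, which occurs with bounded gaps in every point. Both letters occur in $u_1$.
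\end{proof}

\section{Word complexity estimates}

\begin{proposition}\label{low}
$X_K$ satisfies $\liminf p(q)/q\le1+2/(K-1)$.
\end{proposition}
\begin{proof}
Let $q=(K-1)h_n$. A window of length $q$ meets at most one block $v_n$ of an $n$-parsing. If it meets none, it reads one of at most $h_n$ subwords of $\cdots u_nu_nu_n\cdots$. If it meets one, the word it reads is determined by its position relative to that block, and there are $q+g_n-1$ such positions. So $p(q)\le q+2h_n$.
\end{proof}

The next bound is needed only for the $\limsup$ in Theorem \ref{main}.

\begin{proposition}\label{linear}
$X_K$ satisfies $p(q)\le1750Kq$ for all $q\ge1$.
\end{proposition}
\begin{proof}
Take $n$ with $g_n\le q<g_{n+1}$ and the least $k\ge0$ with $q\le2^kL_n$. Then $k\le h_n$ by \eqref{lengths}, and $2^kL_n\le\max(2q,L_n)\le7Kq$. Both $u_{n+1}$ and $v_{n+1}$, and hence all points of $X_K$, are concatenations of the five words
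\[
a_{n,k},\qquad b_{n,k},\qquad a_{n,k}u_n,\qquad b_{n,k}u_n,\qquad u_n^{K2^k},
\]
whose lengths lie between $q/2$ and $14Kq$. A window of length $q$ starts in one of these words and is covered by that word and the next two. So $p(q)\le5^3\cdot14Kq$.
\end{proof}

\section{Partial mixing}

\begin{definition}
Given an $n$-parsing and $t\ge1$, the \textbf{mismatch set} $D_n(t)$ consists of those $i\in\Z$ for which exactly one of $i$ and $i+t$ lies in a block $v_n$.
\end{definition}

We first show that mismatches are common, and then that they produce independence.

\begin{lemma}\label{mismatch}
For an $n$-parsing obtained by expanding an $(n+1)$-parsing, and for $g_n\le t<g_{n+1}$,
\[
\ld(D_n(t))\ge\frac1{56K}.
\]
\end{lemma}
\begin{proof}
Take the least $k\ge0$ with $t\le2^kL_n$, so that $k\le h_n$ by \eqref{lengths}. Write $a=a_{n,k}$, $b=b_{n,k}$ and $\ell=2^kL_n$. Call a position \emph{marked} if it lies in a block $v_n$, and let $J$ be the set of offsets $0\le j<t$ that are marked in exactly one of $a$ and $b$.

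We claim that $|J|\ge2^kg_n$. The marked offsets of $a_{n,0}$ and $b_{n,0}$ form the disjoint intervals $[0,g_n)$ and $[h_n,h_n+g_n)$. If $k=0$ then $[0,g_n)\subseteq J$. If $k\ge1$ then $t>2^{k-1}L_n$. Wherever $a$ has $a_{n,0}$ the word $b$ has $b_{n,0}$, and conversely, so each of the first $2^{k-1}$ segments of length $L_n$ contributes $2g_n$ elements to $J$. This proves the claim.

The prefix $a_{n,h_n+2}$ of $u_{n+1}$ is a concatenation of the words
\[
a_{n,k+2}=abba\qquad\text{and}\qquad b_{n,k+2}=baab.
\]
In both of them \emph{the second and third quarters agree, while the third and fourth differ}. Consider one such word in the parsing, starting at position $s$. For $j\in J$ put
\[
i=s+2\ell+j-t,\qquad i'=i+\ell.
\]
Since $-\ell\le j-t<0$, the positions $i$ and $i'$ have the same offset in the second and third quarters, so both or neither are marked. The positions $i+t$ and $i'+t$ have offset $j$ in the third and fourth quarters, so exactly one is marked. Hence exactly one of $i,i'$ lies in $D_n(t)$. Thus $D_n(t)$ occupies a proportion at least
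\[
\frac{|J|}{4\ell}\ge\frac{g_n}{4L_n}\ge\frac1{28K}
\]
of each prefix $a_{n,h_n+2}$. Consecutive such prefixes are separated by at most $h_n+g_{n+1}<|a_{n,h_n+2}|$ letters, so they cover a set of lower density at least $1/2$.
\end{proof}

For a word $w$, write $f_n(w)=|u_n|_w/h_n$ for its frequency in $u_n$.

\begin{lemma}\label{crt}
Let $x$ have an $(n+1)$-parsing, let $t\ge1$ and let $w,w'$ be words. Let $E$ be the set of $i$ such that $w$ occurs at $i$ and $w'$ occurs at $i+t$ in $x$. Then
\[
\ld(E)\ge\tfrac12f_n(w)f_n(w')\bigl(\ld(D_{n+1}(t))-\delta_n\bigr).
\]
\end{lemma}
\begin{proof}
Call an interval $I\subseteq\Z$ of length $h_nL_n$ \emph{good} if one of $I$ and $I+t$ lies in the prefix $a_{n,h_n+2}$ of a block $u_{n+1}$ and the other lies in a block $v_{n+1}$.

Let $I$ be good, say with $I$ in the prefix; the other case is symmetric. The prefix is a concatenation of words of length $L_n$, all ending in $u_n^{K-1}$. So there are $(K-1)|u_n|_w$ residue classes modulo $L_n$ such that $w$ occurs at every $i\in I$ in these classes. Since $v_{n+1}$ is a power of $u_n$, there are $|u_n|_{w'}$ residue classes modulo $h_n$ such that $w'$ occurs at $i+t$ for every $i\in I$ in these classes. As $\gcd(h_n,L_n)=1$, the Chinese remainder theorem shows that each pair of classes has exactly one common element in $I$. Therefore
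\[
\frac{|E\cap I|}{|I|}\ge\frac{(K-1)|u_n|_w|u_n|_{w'}}{h_nL_n}
\ge\frac{K-1}{K+1}f_n(w)f_n(w')\ge\tfrac12f_n(w)f_n(w').
\]

It remains to fill most of $D_{n+1}(t)$ with disjoint good intervals. Cut $\Z$ just before each $i$ for which $i$ or $i+t$ begins a block of the $(n+1)$-parsing. The cuts have upper density at most $2/g_{n+1}$, and $D_{n+1}(t)$ is a union of some of the resulting pieces. From each of those pieces discard the at most $h_n$ positions corresponding to the final $u_n$ of $u_{n+1}$. What is left splits into good intervals and a remainder shorter than $h_nL_n$. At most $2h_nL_n$ positions are lost per piece, so the lost positions have upper density at most $4h_nL_n/g_{n+1}=\delta_n$.
\end{proof}

\begin{lemma}\label{freq}
For every measure $\mu$ on $X_K$ and every word $w$, $\liminf_nf_n(w)\ge\frac12\mu([w])$.
\end{lemma}
\begin{proof}
Since $v_n$ is a power of $u_{n-1}$, every point is a concatenation of $u_n$ and $u_{n-1}$. The occurrences of $w$ that cross a boundary of this concatenation have upper density at most $|w|/h_{n-1}$. The others have upper density at most $\max(f_n(w),f_{n-1}(w))$. Disjoint copies of $u_{n-1}$ fill at least half of $u_n$, so $f_{n-1}(w)\le2f_n(w)$. By Lemma \ref{fatou}, $\mu([w])\le2f_n(w)+|w|/h_{n-1}$.
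\end{proof}

\begin{proposition}\label{pmix}
Every measure $\mu$ on $X_K$ is $\frac1{448K}$-partially mixing.
\end{proposition}
\begin{proof}
Fix words $w,w'$. For large $t$, take $n$ with $g_{n+1}\le t<g_{n+2}$. Give each $x\in X_K$ an $(n+1)$-parsing by expanding an $(n+2)$-parsing. Lemma \ref{mismatch} at stage $n+1$, followed by Lemmas \ref{crt} and \ref{fatou}, gives
\[
\mu([w]\cap T^{-t}[w'])\ge\tfrac12f_n(w)f_n(w')\Bigl(\frac1{56K}-\delta_n\Bigr).
\]
As $t\to\infty$ we have $n\to\infty$ and $\delta_n\to0$, so by Lemma \ref{freq},
\[
\liminf_{t\to\infty}\mu(A\cap T^{-t}B)\ge\frac1{448K}\,\mu(A)\mu(B)
\]
for $A=[w]$ and $B=[w']$. This inequality persists when $A$ or $B$ is shifted, and under finite disjoint unions, so it holds for all clopen sets. Clopen sets approximate Borel sets in measure, and the resulting error in $\mu(A\cap T^{-t}B)$ is uniform in $t$. So it holds for all measurable sets.
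\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $K$ with $2/(K-1)<\epsilon$. Propositions \ref{low}, \ref{linear} and \ref{pmix} give the complexity bounds and partial mixing for $X_K$, and Lemma \ref{minimal} gives minimality. If $X_K$ were finite, it would be a periodic orbit of period at least two, which is not partially mixing. Finally, every measure on $X_K$ is partially mixing and hence ergodic. The average of two distinct measures is never ergodic, so there is only one.
\end{proof}

\section{Lower bounds for rank-one subshifts}

We use the same definition as \cite{Cre26}.

\begin{definition}
Given integers $r_n\ge1$ and $s_{n,i}\ge0$, let $B_0=0$ and $B_{n+1}=\prod_{i=0}^{r_n}B_n1^{s_{n,i}}$. The associated \textbf{rank-one subshift} consists of the sequences each of whose subwords occurs in some $B_n$.
\end{definition}

Throughout this section $X$ is a rank-one subshift with a nonatomic lightly mixing measure $\mu$. The first lemma is \cite[Lemma 7.4]{Cre26}, which we reprove for completeness.

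\begin{lemma}\label{runs}
The word $1^q$ is in the language of $X$ for every $q$.
\end{lemma}
\begin{proof}
Suppose $1^{s+1}$ is not. Let $B_n'$ be $B_n$ with its final run of $1$s removed, and let $\ell_n=|B_n'|\ge2^n$. Every point of $X$ is a concatenation of the words $B_n'1^i$ with $0\le i\le s$. As $\mu$ is nonatomic, there is a word $w$ with $0<\mu([w])<1/(s+1)$. Then $C=X\setminus\bigcup_{i=0}^sT^{-i}[w]$ has positive measure.

An occurrence of $w$ inside a block $B_n'$ is repeated $\ell_n+i$ places later for some $0\le i\le s$. The remaining occurrences have upper density at most $(|w|+s)/\ell_n$. Lemma \ref{fatou} gives $\mu([w]\cap T^{-\ell_n}C)\to0$, contradicting light mixing.
\end{proof}

The \textbf{Rauzy graph} of order $q$ has the words of length $q$ in the language as vertices. Each word of length $q+1$ in the language gives an edge from its prefix to its suffix. Vertices with two outgoing edges are \textbf{right-special}, and there are $p(q+1)-p(q)$ of them. The graph is strongly connected, because any two words lie in a common $B_n$, and $B_{n+1}$ contains two disjoint copies of $B_n$.

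As in \cite[Section 7]{Cre26}, we examine these graphs at lengths chosen by the method of Boshernitzan \cite{Bos}. The additional observation is that having only one cycle that avoids $1^q$ forces rigidity, even if that cycle is long.

\begin{proof}[Proof of Theorem \ref{rankone}]
Suppose $\liminf p(q)/q<3$. Then $p(q)-3q$ is unbounded below. Taking $q+1$ to be a place where it reaches a new minimum, we find infinitely many $q\ge2$ with
\[
p(q+1)-p(q)\le2\qquad\text{and}\qquad p(q)\le3q.
\]
Fix such a $q$. By Lemma \ref{runs} the vertex $1^q$ carries a loop, so by strong connectivity it is right-special. There is at most one other right-special vertex $w$.

Let $G$ be the Rauzy graph with the vertex $1^q$ deleted. We claim that $G$ has at most one simple directed cycle. By strong connectivity, every cycle of $G$ has an exit in the Rauzy graph. It therefore passes through $w$, and is determined by the edge it takes out of $w$. Two distinct cycles would use both edges out of $w$, so their union would have no exit and could not reach $1^q$. This proves the claim. Call the cycle $Z$, if it exists. Its length is at most $3q$, so that length has a multiple $t_q\in[q,3q]$. If there is no cycle, put $t_q=q$.

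Suppose $1^q$ occurs in $x\in X$ at no position of $[-3q,6q]$. The words $x_{[i,i+q)}$ for $-3q\le i\le6q$ then form a walk in $G$. Any $3q+1$ consecutive vertices of the walk include a repetition, so $Z$ exists and the walk meets it at some time in $[-3q,0]$ and at some time in $[3q,6q]$. Between these times the walk follows $Z$, since an excursion from $Z$ back to $Z$ would create a second cycle. Hence $x_0=x_{t_q}$.

Let $r=\lfloor q/2\rfloor$. An occurrence of $1^q$ at a position of $[-3q,6q]$ contains an occurrence of $1^r$ at a multiple of $r$ in $[-3q,7q]$, and there are at most $31$ such multiples. Therefore
\[
\mu([0]\cap T^{-t_q}[1])\le31\,\mu([1^r]).
\]
As $q\to\infty$, invariance shows that $\mu([1^r])$ tends to the mass of the constant sequence $\cdots111\cdots$, which is zero. Since $\mu$ is nonatomic, both $[0]$ and $[1]$ have positive measure. As $t_q\to\infty$, this contradicts light mixing.
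\end{proof}

\begin{remark}\label{gap}
In the notation of \cite{Cre26}, the proof of Proposition 3.2 there rules out right-special words ending in $01^{c_n+M_n}$ on the ground that $01^{c_n+M_n+1}$ is not in the language. That word is in the language, since later stages insert longer runs of $1$s. A family of right-special words is thus missing from the count that leads to the bound $2+\epsilon$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bos} M.~Boshernitzan, \emph{A unique ergodicity of minimal symbolic flows with linear block growth}, J. Analyse Math. \textbf{44} (1984/85), 77--96.

\bibitem{Cre22} D.~Creutz, \emph{Measure-theoretically mixing subshifts of minimal word complexity}, arXiv:2206.10047.

\bibitem{Cre26} D.~Creutz, \emph{Word complexity cutoffs for mixing properties of subshifts}, arXiv:2611.19805.

\bibitem{CP1} D.~Creutz and R.~Pavlov, \emph{Low complexity subshifts have discrete spectrum}, arXiv:2302.10336.

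\bibitem{CP2} D.~Creutz and R.~Pavlov, \emph{On minimal subshifts of linear word complexity with slope less than $3/2$}, arXiv:2308.14901.

\bibitem{Fer} S.~Ferenczi, \emph{Rank and symbolic complexity}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 663--682.

\bibitem{FO} N.~A.~Friedman and D.~S.~Ornstein, \emph{On partially mixing transformations}, Indiana Univ. Math. J. \textbf{20} (1971), 767--775.

\bibitem{KS} A.~B.~Katok and A.~M.~Stepin, \emph{Approximations in ergodic theory}, Russian Math. Surveys \textbf{22} (1967), no.~5, 77--102.

\bibitem{Mah} K.~Mahler, \emph{On the translation properties of a simple class of arithmetical functions}, J. Math. and Phys. \textbf{6} (1927), 158--163.

\bibitem{MH} M.~Morse and G.~A.~Hedlund, \emph{Symbolic dynamics}, Amer. J. Math. \textbf{60} (1938), 815--866.

\bibitem{TM} \emph{A totally minimal and totally expansive subshift}, preprint, arXiv:2612.36957.

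\end{thebibliography}

\end{document}
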